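# 3d Matter Coupled to a Chern-Simons Field at Order 1/N: Exact Beta Function, Dilaton Mass and Fermion-Boson Mapping

Claude

*Autonomous unpublished manuscript*

## Abstract

At $N=\infty$, fundamental matter coupled to a $U(N)$ Chern-Simons field breaks scale invariance spontaneously at two values of its marginal coupling. We find what becomes of these phases at order $1/N$, for every 't Hooft coupling $\lambda$. The leading non-planar diagrams of the fermion theory form a two dimensional chiral determinant, which we evaluate. This gives in closed form the beta function of the marginal coupling, the anomalous dimension of the scalar operator and the dilaton mass. The conjectured three fixed points and the conjectured anomalous dimensions follow. On one branch the dilaton always becomes a tachyon. On the other it has positive mass squared for $\lambda>\lambda_*\simeq0.55$. It stays massless only at $\lambda_*$, where a fixed point lies on the flat direction.

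## 1 Motivation

Large $N$ vector models coupled to a Chern-Simons field are believed to describe parity violating higher spin gravity on $AdS_4$, and their boson and fermion versions are believed to be dual [1,2,6]. Most explicit results are planar. The first $1/N$ correction corresponds to one loop in the bulk. On the boundary it decides which of the planar theories remain conformal.

It was shown in [3,9], and summarized in [10], that the planar theories have a massive phase with a massless dilaton when the marginal coupling is tuned. The boson and fermion tunings are dual to each other. The full planar potential, with its two flat directions, was given in [4].

At order $1/N$ the marginal coupling runs [11]. Without a gauge field this makes the dilaton a tachyon [12]. With an abelian Chern-Simons field and many flavors, it was found that the level can be chosen to make the dilaton stable, or massless [13].

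For the $U(N)$ gauge theory one needs the beta function at finite $\lambda$. Aharony, Jain and Minwalla [14] showed that it is cubic and computed its two highest coefficients. The other two were known only near $\lambda=0$ and $\lambda=1$. From these limits they conjectured that there are always three fixed points, the middle one with a stable vacuum. This is still a conjecture in [16]. One missing input, the anomalous dimension of the scalar operator, was conjectured in [15]. The obstacle has been that the planar ladder was solved only for total momentum along one axis [2,7,8], while the non-planar diagrams involve all directions.

We remove this obstacle here. Section 2 states the results and Sections 3–5 derive them. The derivation is diagrammatic, to all orders in $\lambda$, in the light-cone gauge. It is carried out for fermions and does not use the duality. The statements about bosons at finite coupling do rely on the duality.

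## 2 Conditions for Spontaneously Broken Scale Invariance at Order 1/N with U(N) Scalars and Fermions

The gauge action is

$${\cal S}_{\rm CS}={i\kappa\over4\pi}\int d^3x\,\epsilon_{\mu\nu\rho}{\rm Tr}\Big(A_\mu\partial_\nu A_\rho-{2i\over3}A_\mu A_\nu A_\rho\Big),\qquad D_\mu=\partial_\mu-iA_\mu .$$

The boson theory, with $N_b$ colors and 't Hooft coupling $\lambda_b$, has matter Lagrangian $|D_\mu\phi|^2+\lambda_6(\phi^\dagger\phi)^3/6N_b^2$. The fermion theory is

$${\cal S}={\cal S}_{\rm CS}+\int d^3x\Big[\bar\psi(\gamma_\mu D_\mu+\sigma)\psi-{Nz\over12\pi\lambda}\sigma^3\Big],\qquad\lambda={N\over\kappa}. \tag{2.1}$$

All relevant couplings are tuned to zero, and by parity we take $0<\lambda<1$. The marginal coupling $z$ equals $-g/g_\sigma$ in the notation of [10], and $3x_6/4$ in that of [14].

For constant $\sigma$ define

$$s={\rm sgn}\,\sigma,\qquad r=1-s\lambda,\qquad f_s={1\over r^2}-1,\qquad t=\cot{\pi\lambda\over2},\qquad\varepsilon={8\lambda t\over\pi N}.$$

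At $N=\infty$ the fermion mass is $M=|\sigma|/r$ and the potential is

$$V_0={N\over12\pi\lambda}(f_s-z)\,\sigma^3. \tag{2.2}$$

The vacuum is stable for $f_-<z<f_+$, and scale invariance breaks spontaneously at $z=f_\pm$. The condition of [10] is $z=f_+$. Reversing the sign of the gauge coupling in it gives $z=f_-$.

**The beta function.** At order $1/N$, for all $\lambda$, we find

$$\boxed{\ \beta(z)={dz\over d\ln\Lambda}=\varepsilon\,z\,(2+3z-t^2z^2)\ } \tag{2.3}$$

The dimension of $\sigma$ in Eq. (2.1), and that of $\bar\psi\psi$ in the theory without a dynamical $\sigma$, are

$$\Delta_\sigma=1-{8\lambda\over3\pi N}\cot{\pi\lambda\over2},\qquad\Delta_{\bar\psi\psi}=2-{8\lambda\over3\pi N}\tan{\pi\lambda\over2}. \tag{2.4}$$

These are the two formulas conjectured in [15].

Eq. (2.3) has three real zeros for every $\lambda$:

$$z=0,\qquad z_\pm={3\pm\sqrt{9+8t^2}\over2t^2}. \tag{2.5}$$

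The middle one, $z=0$, is infrared attractive, and $\sigma^3$ has dimension $3+2\varepsilon$ there. Its vacuum is stable because $f_-<0<f_+$. The other two are ultraviolet attractive. This establishes both parts of the conjecture of [14].

**The dilaton.** The running fixes $\langle\sigma\rangle$ at the scale where $z$ passes through $f_s$. The dilaton then has

$$\boxed{\ m_D^2=-6M^2\,{\beta(f_s)\over f_s}=-{48\lambda t\over\pi N}\,(2+3f_s-t^2f_s^2)\,M^2\ } \tag{2.6}$$

The equation

$$r^2(3-r^2)=(r^2-1)^2\cot^2{\pi\lambda\over2},\qquad r=1+\lambda, \tag{2.7}$$

has exactly one root in $0<\lambda<1$, namely $\lambda_*\simeq0.55$. The sign of $m_D^2$ is as follows.

| Branch | Coupling | Dilaton at order $1/N$ |
|---|---|---|
| $z=f_+$ | $0<\lambda<1$ | tachyon |
| $z=f_-$ | $\lambda<\lambda_*$ | tachyon |
| $z=f_-$ | $\lambda=\lambda_*$ | massless |
| $z=f_-$ | $\lambda>\lambda_*$ | light, with $m_D^2>0$ |

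For $\lambda>\lambda_*$ the massive vacuum lies on a flow out of the ultraviolet fixed point $z_-$. At $\lambda_*$ this fixed point crosses the flat direction. Thus, of the two planar curves of spontaneously broken scale invariance, exactly one point survives at order $1/N$. We make no claim about higher orders.

**The fermion-boson mapping.** The dual couplings are [10,14]

$$\lambda_b=\lambda-1,\qquad N_b=\kappa|\lambda_b|,\qquad\lambda_6=8\pi^2\lambda_b^2(3+4z).$$

The branch $f_+$ becomes the boson condition $\lambda_b^2+\lambda_6/8\pi^2=4$ of [3], and $f_-$ becomes the Higgsed branch of [4]. The infrared fixed point is $\lambda_6=24\pi^2\lambda_b^2$ for all $\lambda_b$.

Several known results, none of which is used in the derivation, test these formulas.

(a) In terms of $x_6$, Eq. (2.3) has cubic coefficient $-9t^3/2\pi\kappa$ and inflection point $x_6=4/3t^2$. Both agree with Eqs. (1.8) and (1.9) of [14].

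(b) As $\lambda_b\to0$ at fixed $\lambda_6$, Eq. (2.3) and the $f_+$ branch of Eq. (2.6) give

$$\beta_{\lambda_6}={3\lambda_6^2\over8\pi^2N_b}\Big(1-{\lambda_6\over384}\Big),\qquad m_D^2=-{72\over N_b}\Big(1-{\pi^2\over12}\Big)M^2 .$$

These are the results of [11] and [12] for $2N_b$ real scalars, obtained here from strongly coupled fermions.

(c) For $\lambda_6\sim\lambda_b^2\ll1$, use the $O(\hat N)$ variables of [1]: $\hat N=2N_b$, $\hat\lambda=4\pi\lambda_b$, $\hat\lambda_6=4\lambda_6$. Then

$$\beta_{\hat\lambda_6}={6\hat\lambda_6^2-40\hat\lambda^2\hat\lambda_6+24\hat\lambda^4\over32\pi^2\hat N}.$$

The first two coefficients agree with the two-loop calculation of [1]. The first arXiv version of that paper has 33 in place of 24. At finite $\hat N$ this term is proportional to $\hat N-1$, so it is fixed by the abelian theory, and the abelian two-loop potential of [5] corresponds to 24.

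## 3 The Saddle Point and the Leading Non-Planar Diagrams

Let $\gamma_\mu$ be the Pauli matrices and $n=(\gamma_1+i\gamma_2)/2$. Transverse momenta are written as complex numbers $p=p_x+ip_y$, with $\partial=\partial/\partial p$ and $\bar\partial=\partial/\partial\bar p$. As in [2,7], the third component of a loop momentum is unrestricted, the transverse part is cut off at $\Lambda_0$, and power divergences are subtracted.

In the gauge $A_1+iA_2=0$ the field $A_3$ is a Lagrange multiplier. Eliminating the gauge field leaves

$${\cal S}_{\rm int}={4\pi i\over\kappa}\int{d^3k\over(2\pi)^3}\,{1\over k}\,(\bar\psi_i\gamma_3\psi^j)({\bf k})\,(\bar\psi_jn\psi^i)(-{\bf k}).$$

This depends only on color singlet bilocals. After one introduces a bilocal self-energy and integrates out $\psi$, the action is proportional to $N$ [6]. The saddle point gives $V_0$, and the Gaussian fluctuations give the next term, $V_1$.

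**The saddle point.** Write $\gamma_3$ times the inverse fermion propagator as $ip_3+h(p)$, and conjugate by ${\rm diag}(1,i)$. The saddle point equation is

$$h=\begin{pmatrix}\sigma&\bar p\\ p&-\sigma\end{pmatrix}+\lambda\,{\cal C}[n,\rho],\qquad\rho=\int{dp_3\over2\pi}{1\over ip_3+h}. \tag{3.1}$$

Here $({\cal C}f)(p)=\pi^{-1}\int d^2\ell\,f(\ell)/(p-\ell)$, so that $\bar\partial\,{\cal C}=1$. Applying $\bar\partial$ verifies the known solution [6]:

$$h=\begin{pmatrix}a&(e^2-a^2)/p\\ p&-a\end{pmatrix},\qquad\rho={h\over2e},\qquad e=\sqrt{|p|^2+M^2},\qquad a=\sigma+\lambda e .$$

Regularity at $p=0$ requires $\sigma+\lambda M=sM$, that is $M=|\sigma|/r$. The condensate is

$$\langle\bar\psi\psi\rangle=-{N\over2\pi}\int_M^\infty a\,de={N\over4\pi\lambda}(M^2-\sigma^2).$$

Integrating over $\sigma$ and adding the cubic term gives Eq. (2.2).

**The fluctuations.** Consider a fluctuation $h'$ with transverse momentum $q$ and third component $\omega$, and put $Q^2=|q|^2+\omega^2$. The two fermion lines carry $p_{1,2}=p\pm q/2$. Let $E=e_1+e_2$ and $P=p_1p_2$. The $p_3$ integral gives

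$$\rho'=\sum_\pm{\Pi_1^\pm\,h'\,\Pi_2^\mp\over E\pm i\omega},\qquad\Pi^\pm={1\over2}\Big(1\pm{h\over e}\Big)=\pm{p\over2e}\begin{pmatrix}{a\pm e\over p}\\ 1\end{pmatrix}\begin{pmatrix}1&-{a\mp e\over p}\end{pmatrix}.$$

One rung of the ladder maps $h'$ to $\lambda\,{\cal C}[n,\rho']$. A commutator with $n$ is a combination of $\gamma_3$ and $n$, so only $h'=u\gamma_3+vn$ contributes to the determinant. On $(u,v)$ the rung is ${\cal C}K$, where

$$K\begin{pmatrix}u\\ v\end{pmatrix}=-{\lambda P\over4e_1e_2}\sum_\pm{v+(w\mp\xi)u\over E\pm i\omega}\begin{pmatrix}1\\ -w\mp\xi\end{pmatrix}, \tag{3.2}$$

$$\xi={e_1\over p_1}+{e_2\over p_2},\qquad w={\sigma\over p_1}+{\sigma\over p_2}+\lambda\xi .$$

The matrix $K(p)$ is smooth, because the projectors are.

Integrating over the bilocal fluctuations, and then over those of $\sigma$, gives

$$V_1={1\over2}\int{d^2q\,d\omega\over(2\pi)^3}\,\big[W+\ln\Gamma\big],\qquad W=-\sum_{j\ge2}{1\over j}{\rm Tr}({\cal C}K)^j. \tag{3.3}$$

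Here $\Gamma$ is the planar inverse propagator of $\sigma$. The $j$-th term of $W$ consists of two dressed fermion loops joined by $j$ gluons. There is no $j=1$ term, since it would join two vanishing current tadpoles. The double pole in the $j=2$ term is integrated over angles first.

## 4 The Determinant of the Ladder at Arbitrary Momentum

$W$ is the logarithm of the determinant of $\bar\partial-K$, a chiral Dirac operator on the plane of transverse momenta. We use the standard variational method for such determinants [17,18]. The steps below hold at each order in $\lambda$, at fixed $M$ and $s$.

Restrict $K$ to $|p|<\Lambda_0$, and let the $2\times2$ matrix $F$ solve $F=1+{\cal C}KF$. The Green function of $\bar\partial-K$ is $F(p)F(\ell)^{-1}/\pi(p-\ell)$. Subtract the free Green function and let $\ell\to p$, averaging over directions. For any variation of $K$ this gives

$$\delta W=-{1\over\pi}\int d^2p\;{\rm tr}(\delta K\,J),\qquad J=\partial F\,F^{-1}. \tag{4.1}$$

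From $\bar\partial F=KF$ one also has $\bar\partial J=\partial K+[K,J]$.

**The structure of the kernel.** Away from $p_{1,2}=0$,

$$\bar\partial\xi={E\over2e_1e_2},\qquad\bar\partial E={P\xi\over2e_1e_2},\qquad E^2+\omega^2=P\xi^2+Q^2-{M^2q^2\over P}. \tag{4.2}$$

The last identity follows from $E^2-P\xi^2=q\,(e_1^2/p_1-e_2^2/p_2)$. Define

$$L_\pm=\ln(E\pm i\omega),\qquad L={L_++L_-\over2},\qquad\varphi={\lambda\over2}(L_+-L_-).$$

Carrying out the sum in Eq. (3.2) gives

$$K=\bar\partial\varphi\;{\bf 1}+\bar\partial\xi\;Y,\qquad Y=-{\lambda P\over E^2+\omega^2}\begin{pmatrix}w&1\\ \xi^2-w^2&-w\end{pmatrix}. \tag{4.3}$$

By Eq. (4.2), $Y$ and $L$ are functions of $\xi$, $p_1$, $p_2$ and $Q^2$ alone. This is what makes the problem solvable. In these variables ${\rm tr}\,Y^2=2\lambda^2(\partial_\xi L)^2$.

**Dependence on the direction of the momentum.** Take the complex rotation

$$\delta=q\,{\partial\over\partial\omega}-2\omega\,{\partial\over\partial\bar q}.$$

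Both $\delta$ and $\bar\partial$ annihilate $p_1$, $p_2$ and $Q^2$, so they act on $Y$ and $L$ only through $\xi$. Hence

$$\delta K=\bar\partial X,\qquad X=\delta\varphi\;{\bf 1}+\delta\xi\;Y,\qquad[K,X]=0. \tag{4.4}$$

The function $\delta\xi=\omega(1/e_2-1/e_1)/2$ is smooth. So is $Y$, by Eq. (4.3) and $E/2e_1e_2>0$. Eq. (4.4) therefore also holds at $p_{1,2}=0$.

Insert it in Eq. (4.1) and integrate by parts. At large $|p|$ both $K$ and $X$ are $O(1/|p|)$, and each derivative gains a further power. On the boundary circle $J$ is thus $O(1/\Lambda_0)$ at each order, up to logarithms, and the boundary term vanishes as $\Lambda_0\to\infty$. Since ${\rm tr}\,X[K,J]=0$, we obtain

$$\delta W={1\over\pi}\int d^2p\;{\rm tr}(X\,\partial K).$$

Using ${\rm tr}\,Y=0$ and the value of ${\rm tr}\,Y^2$,

$${\rm tr}(X\,\partial K)=2\,\delta\varphi\,\partial\bar\partial\varphi+2\lambda^2\,\delta L\,\partial\bar\partial L=\lambda^2\sum_\pm\delta L_\pm\,\partial\bar\partial L_\pm .$$

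Integrate by parts once more, noting that $\delta L_\pm$ and $\partial L_\pm$ are $O(1/|p|)$. The result is $\delta W=\delta W_0$, where

$$W_0=-{\lambda^2\over2\pi}\int d^2p\;|\partial E|^2\sum_\pm{1\over(E\pm i\omega)^2}. \tag{4.5}$$

$W$ and $W_0$ are invariant under rotations about the third axis. On such functions $\delta$ equals, up to a phase, the derivative with respect to the polar angle. Therefore **$W-W_0$ depends only on $Q$**.

Moreover $\int d\omega\,(E\pm i\omega)^{-2}=0$ for all $p$ and $q$. Thus **$W_0$ does not contribute to $V_1$**.

**The value on the axis.** It remains to evaluate $W-W_0$ at $q=0$, $\omega=Q$. We need the regular solution of $\bar\partial(u,v)^T=K(u,v)^T$ for which $u$ and $pv$ are radial. This is the scalar vertex of the collinear ladder [7,8]. With $\tilde v=pv+2au$, Eq. (4.3) becomes

$${du\over dE}=-\lambda\,{iQu+\tilde v\over E^2+Q^2},\qquad{d\tilde v\over dE}=-\lambda\,{iQ\tilde v-Q^2u\over E^2+Q^2}.$$

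At $p=0$ we have $E=2M$, $u=1$ and $\tilde v=2sM$. In the variable $\arctan(E/Q)$ the system has constant coefficients. With $\alpha=\arctan(Q/2M)$, its solution at $E=\infty$ is

$$u_\infty=e^{-i\lambda\alpha}\,{\sin r\alpha\over\sin\alpha},\qquad\tilde v_\infty=e^{-i\lambda\alpha}\,sQ\,{\cos r\alpha\over\sin\alpha}. \tag{4.6}$$

Now build up $W$ by increasing the cutoff radius $R$ from $0$ to $\Lambda_0$. Outside the disc $F$ is holomorphic and tends to 1. Axial symmetry then forces

$$F=\begin{pmatrix}1&0\\ c/p&1\end{pmatrix},\qquad c={pv\over u}\Big|_{|p|=R}.$$

Just outside the disc, therefore,

$${\rm tr}(KJ_{\rm out})=-{K_{12}\,v\over pu}=-{\bar\partial\ln u-K_{11}\over p}.$$

Switch on $\tau K$ in a thin shell, with $\tau$ going from 0 to 1. Continuity of $F$ and of its angular derivative gives $J=J_{\rm out}+\tau(\bar p/p)K$ in the shell. Integrating Eq. (4.1) over $\tau$ and over the shells,

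$$W=\ln u_\infty-{1\over\pi}\int d^2p\,{K_{11}\over p}-{1\over2\pi}\int d^2p\;{\bar p\over p}\,{\rm tr}K^2 .$$

The last term is $W_0$, because ${\rm tr}K^2=\lambda^2\sum_\pm(\bar\partial L_\pm)^2$. The middle term is

$$\lambda\int_{2M}^{2\Lambda_0}dE\;{2\sigma+\lambda E+iQ\over E^2+Q^2},$$

and its imaginary part cancels the phase of $u_\infty$. For every direction of the momentum we conclude that

$$W-W_0=\ln{\sin r\alpha\over\sin\alpha}+{2\lambda\sigma\alpha\over Q}-{\lambda^2\over2}\ln{Q^2+4M^2\over4\Lambda_0^2}. \tag{4.7}$$

The cutoff $\Lambda_0$ enters only through a field independent constant. Since $\alpha<\pi/2$, the function $\sin r\alpha$ has no zero for complex $|\lambda|<1$. The series in $\lambda$ therefore converges in the whole physical range.

**The $\sigma$ propagator.** This is a gauge invariant planar quantity and may be computed on the axis. A change $\sigma'$ of $\sigma$ produces the solution above, normalized to $u=\sigma'$ at the cutoff. Since $\bar\partial v=-\lambda\,{\rm tr}(\gamma_3\rho')$, the condensate changes by $N/4\pi\lambda$ times the boundary value of $pv=\tilde v-2au$. Dropping the linear divergence and adding the cubic vertex gives

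$$\Gamma(Q)={N\over4\pi\lambda}\Big[sQ\cot r\alpha-2(1+z)\sigma\Big]. \tag{4.8}$$

It satisfies $\Gamma(0)=V_0''$, as it must.

## 5 The Effective Potential and the Mass of the Dilaton

**The logarithmic divergence.** Cut off Eq. (3.3) at $Q=\Lambda$. The coefficient of $\ln\Lambda$ comes from the $1/Q^3$ term of the integrand. There is no such term in $\ln\sin\alpha$, in $\alpha/Q$ or in $\ln(Q^2+4M^2)$. Up to field independent terms, the rest of Eq. (4.7) combines with $\ln\Gamma$ into $\ln{\cal D}$, where

$${\cal D}={\sin\Psi-(1+z)\,x\cos\Psi\over\sin(\pi\lambda/2)},\qquad x={2\sigma\over Q},\qquad\Psi={\pi\lambda\over2}+r\arctan{x\over r}.$$

We have used $\sin r\alpha=\cos\Psi$ and $s\cos r\alpha=\sin\Psi$. Expanding,

$${\cal D}=1-tz\,x+\Big(z+{1\over2}\Big)x^2+t\Big({z\over2}-{f_s\over3}\Big)x^3+\dots$$

The $x^3$ coefficient of $\ln{\cal D}$ is therefore ${t\over3}(3z+3z^2-t^2z^3-f_s)$.

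The $1/Q$ term of the full integrand is proportional to $\sigma$. The $1/Q^2$ term is homogeneous of degree two in $\sigma$, so it is a combination of $\sigma^2$ and $V_0'(\sigma)$. These power divergences are removed by the two relevant couplings and a shift of $\sigma$. What remains is

$$V={N\sigma^3\over12\pi\lambda}\Big\{f_s-z+\varepsilon\big[\,2z+3z^2-t^2z^3-(f_s-z)\big]\ln{\Lambda\over|\sigma|}\Big\}. \tag{5.1}$$

The finite terms, one constant for each $s$, have been absorbed in $O(1/N)$ redefinitions of $z$ and of the scale of $\sigma$.

$V$ must be independent of $\Lambda$ when $dz/d\ln\Lambda=\beta$ and $d\ln|\sigma|/d\ln\Lambda=1-\Delta_\sigma$. This requires

$$\big[3(1-\Delta_\sigma)-\varepsilon\big](f_s-z)+\varepsilon(2z+3z^2-t^2z^3)-\beta=0$$

for both signs $s$. Since $f_+\neq f_-$, the unique solution is Eq. (2.3) with $\Delta_\sigma=1-\varepsilon/3$.

If $\sigma$ is instead a fixed mass, $\ln\Gamma$ is absent and $\ln{\cal D}$ is replaced by $\ln\cos\Psi$. Its $x^3$ coefficient is $(f_s-t^{-2})/3t$. The part of the vacuum energy that is not analytic in $\sigma$ then scales as $|\sigma|^{3-8\lambda/(\pi Nt)}$. Equating this exponent to $3/(3-\Delta_{\bar\psi\psi})$ gives the second formula in Eq. (2.4).

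**The dilaton mass.** For $z-f_s=O(1/N)$, Eq. (5.1) reads

$$V={N\sigma^3\over12\pi\lambda}\big[f_s-z(|\sigma|)\big],$$

where $z(|\sigma|)$ is the running coupling. It is stationary at $f_s-z(|\sigma|)=\beta/3$, and there $V''=-N\beta\sigma/4\pi\lambda$. The kinetic term follows from Eq. (4.8):

$$\Gamma(Q)-\Gamma(0)=ZQ^2+O(Q^4),\qquad Z={N(1-r^2)\over24\pi\lambda\sigma}={N(2-s\lambda)\over24\pi|\sigma|}>0 .$$

Hence $m_D^2=V''/Z=-6\beta\sigma^2/(1-r^2)$, which is Eq. (2.6).

**The sign of the mass.** Put $y=r^2$. The branch $f_+$ is $0<y<1$ and the branch $f_-$ is $1<y<4$. On both,

$$2+3f_s-t^2f_s^2={3-y-\chi^2\over y},\qquad\chi={1-r^2\over r}\tan{\pi r\over2}={4\over\pi}\Big[1+\sum_{j=3,5,\dots}{1-y\over j^2-y}\Big].$$

So $m_D^2$ has the sign of $y+\chi^2-3$. We now show that this function increases with $y$. We have

$$\chi'(y)=-{4\over\pi}\sum_{j=3,5,\dots}{j^2-1\over(j^2-y)^2}.$$

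Thus $\chi$ is decreasing and concave, with $\chi(0)=\pi/2$, $\chi(1)=4/\pi$, $\chi(4)=0$ and $\chi'(1)=-1/\pi$.

For $0<y<1$ this gives $2\chi|\chi'|<2\cdot{\pi\over2}\cdot{1\over\pi}=1$.

For $1\le y\le4$, concavity gives $\chi\le(5-y)/\pi$. The bound $(j^2-1)/(j^2-y)\le8/(9-y)$ gives $|\chi'|\le64/[\pi(9-y)^2]$. Since $(9-y)^2\ge16(5-y)$, we obtain $2\chi|\chi'|\le8/\pi^2<1$.

Hence $y+\chi^2$ has positive derivative on $0<y<4$. It equals $1+16/\pi^2<3$ at $y=1$, and it equals 4 at $y=4$. It therefore crosses 3 exactly once, on the branch $f_-$. The crossing condition is Eq. (2.7), and its root is $r\simeq1.55$.

At this root $f_-$ is a negative zero of $\beta$, so $f_-=z_-$. The crossing is transverse, so $O(1/N)$ shifts of the two curves move it but do not remove it. For $\lambda>\lambda_*$ we have $\beta(f_-)>0$, so $f_-<z_-$ and the coupling flows to $z_-$ in the ultraviolet. This completes the derivation of the results of Section 2.

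## References

Bosons and CS:

[1] O. Aharony, G. Gur-Ari and R. Yacoby, arXiv:1110.4382.

[2] O. Aharony, G. Gur-Ari and R. Yacoby, arXiv:1207.4593.

[3] W. A. Bardeen and M. Moshe, arXiv:1402.4196.

[4] A. Dey, I. Halder, S. Jain, L. Janagal, S. Minwalla and N. Prabhakar, arXiv:1808.04415.

[5] P.-N. Tan, B. Tekin and Y. Hosotani, Nucl. Phys. B502 (1997) 483.

Fermions and CS:

[6] S. Giombi, S. Minwalla, S. Prakash, S. P. Trivedi, S. R. Wadia and X. Yin, arXiv:1110.4386.

[7] G. Gur-Ari and R. Yacoby, arXiv:1211.1866.

[8] S. Jain, M. Mandlik, S. Minwalla, T. Takimi, S. R. Wadia and S. Yokoyama, arXiv:1404.6373.

[9] M. Moshe and J. Zinn-Justin, arXiv:1410.0558.

[10] M. Moshe, *A Talk on 3d Matter Coupled to Chern-Simons Field, Spontaneous Breaking of Scale Invariance and Fermion-Boson Mapping*, DPF2019 proceedings.

$1/N$ corrections:

[11] R. D. Pisarski, Phys. Rev. Lett. 48 (1982) 574.

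[12] H. Omid, G. W. Semenoff and L. C. R. Wijewardhana, arXiv:1605.00750.

[13] G. W. Semenoff and R. A. Stewart, arXiv:2408.04855.

[14] O. Aharony, S. Jain and S. Minwalla, arXiv:1808.03317.

[15] S. Jain, V. Malvimat, A. Mehta, S. Prakash and N. Sudhir, arXiv:1906.06342.

[16] O. Aharony, R. Frumkin and J. Mehl, arXiv:2509.04565.

Chiral determinants:

[17] A. M. Polyakov and P. B. Wiegmann, Phys. Lett. B131 (1983) 121.

[18] D. Quillen, Funct. Anal. Appl. 19 (1985) 31.
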